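\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\boxtimes$\medskip}

\title{On the Size of Linear and Semidefinite Programs\\for Barrier Resilience with Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{barrier resilience} of two points is the least number of obstacles that a curve between them must meet. For unit disks that guard an open strip it is a minimum cut, so a small linear program computes it for any costs on the disks. We show that no such description exists when the disks may surround one of the points. There are arrangements of $N$ unit disks for which every linear or semidefinite formulation has size $N^{\Omega(\log N)}$. We also show that, even for unweighted unit disks, the Lasserre hierarchy needs $\Omega(\sqrt{\log N})$ levels to compute the resilience. Both bounds are unconditional.
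\end{abstract}

\section{Introduction}

Let $\D$ be a collection of regions in the plane, and let $p$ and $q$ be two points. How many regions must a curve from $p$ to $q$ meet? Kumar, Lai and Arora~\cite{kla} asked this question for sensor networks, where each region is the unit disk watched by one sensor. For sensors that guard an open strip, they reduced it to a minimum vertex cut. For sensors that surround $p$, no such reduction has been found. In this paper we prove that none exists, as long as the reduction is to work for arbitrary costs on the sensors, as theirs does.

\subsection{Related Work}

For unit disks, Bereg and Kirkpatrick~\cite{bk} and Chan and Kirkpatrick~\cite{ck} gave constant-factor approximations. For arbitrary connected regions, Eiben and Lokshtanov~\cite{el} proved fixed-parameter tractability, and Kumar \emph{et al.}~\cite{klss} obtained a constant-factor approximation. It was later shown that the problem amounts to hitting odd cycles, and that the resulting linear program has constant integrality gap~\cite{klssx}.

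On the negative side, the problem is NP-hard for segments~\cite{acgk,tk}. Korman, L\"offler, Silveira and Strash~\cite{korman} proved it NP-hard for axis-aligned rectangles that are almost squares. They remark that their method appears to need regions that pass completely across each other, which disks cannot do. The exact complexity for unit disks is listed as open in~\cite{el,korman}.

Lower bounds on the size of formulations go back to Yannakakis~\cite{y}. Superpolynomial bounds for arbitrary linear formulations were proved by Fiorini \emph{et al.}~\cite{fmptw} and Rothvo\ss~\cite{r}, and for semidefinite ones by Lee, Raghavendra and Steurer~\cite{lrs}. Such bounds are usually carried to new problems along NP-hardness reductions~\cite{at}, and none is available here. In the other direction, stable sets in graphs of bounded genus with few disjoint odd cycles do have small linear formulations~\cite{cfhjw}.

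\subsection{Results}

In Section~\ref{sec:enc} we build an arrangement of $2^{O(k)}n^4$ unit disks whose costs can express any sum of pairwise interactions among $k$ variables with $n$ values each. This requires values to cross in the plane although the disks cannot. In Section~\ref{sec:low} we deduce that linear and semidefinite formulations need size $N^{\Omega(\log N)}$ (Theorem~\ref{thm:sdp}), and so do reductions to minimum cuts (Corollary~\ref{cor:cut}). We then show that no constant level of the Lasserre hierarchy computes the resilience of unweighted unit disks (Theorem~\ref{thm:las}).

We do not decide whether the unweighted problem is NP-hard or solvable in polynomial time. Theorem~\ref{thm:sdp} uses costs of superpolynomial magnitude, and Theorem~\ref{thm:las} concerns one hierarchy of relaxations.

\section{Preliminaries}

All disks are closed and have radius $1$. A set $X\subseteq\D$ is a \emph{breach} if some curve from $p$ to $q$ avoids all disks outside $X$. A set $C\subseteq\D$ is a \emph{barrier} if every such curve meets a disk of $C$. The \emph{resilience polytope} $P(\D)\subseteq[0,1]^{\D}$ is the convex hull of the characteristic vectors of the breaches.

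A \emph{semidefinite formulation of size $s$} expresses a polytope as an affine image of an affine slice of the cone of $s\times s$ positive semidefinite matrices. Linear formulations with $s$ inequalities are the case of diagonal matrices. The \emph{psd rank} of a nonnegative matrix $(m_{ij})$ is the least $s$ such that $m_{ij}=\mathrm{tr}(U_iV_j)$ for positive semidefinite $s\times s$ matrices $U_i,V_j$. We use three known results.

\begin{lemma}[\cite{fmptw,gpt}]\label{lem:fact}
If a polytope $P$ has a semidefinite formulation of size $s$, then any matrix formed by the slacks of valid inequalities at points of $P$ has psd rank at most $s+1$.
\end{lemma}

\begin{lemma}[\cite{lrs}, from Theorems 3.8 and 5.3]\label{lem:lrs}
There are constants $\gamma,\Gamma>0$ such that the following holds for all odd $k\ge\Gamma$ and all $n\ge k^{\Gamma}$. The matrix with entries $(k-2\sum_{i\in S}\xi_i)^2-1$, indexed by the vectors $\xi\in\{0,1\}^n$ and the $k$-subsets $S$ of $\{1,\dots,n\}$, has psd rank at least $n^{\gamma k}$.
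\end{lemma}

\begin{lemma}[\cite{g,l}]\label{lem:gl}
For odd $k\ge3$ there is a linear functional $\mathcal L_0$ on the functions of degree at most $k-1$ on $\{-1,1\}^k$ such that $\mathcal L_0(1)=1$, $\mathcal L_0((\sum_i a_i)^2)=0$, and $\mathcal L_0(s^2)\ge0$ whenever $\deg s\le(k-1)/2$.
\end{lemma}

A function $\varphi$ on a product of two integer intervals is \emph{submodular} if all its mixed differences
\[
\varphi(x+1,y+1)-\varphi(x+1,y)-\varphi(x,y+1)+\varphi(x,y)
\]
are at most $0$. Examples are $-xy$ and $(x-y)^2$. Submodularity is preserved when we apply nondecreasing maps to the arguments, or negate both of them. A term $M(x-y)^2$ with $M>0$ is a \emph{tie of strength $M$}; it \emph{holds} if $x=y$.

All our objective functions are sums of integer-valued terms. For such a sum $E$, we write $\|E\|$ for the sum of the largest absolute values of its terms. Throughout, $n\ge3$ is odd, and $A$ and $\Lambda$ are the intervals of $n$ and $n^2$ integers centered at $0$. Each $y\in\Lambda$ is uniquely $y=nc+b$ with $c,b\in A$, and its \emph{high digit} $c$ is nondecreasing in $y$. A function on $A^k$ is \emph{pairwise} if it is a sum of terms that each depend on at most two coordinates.

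\section{Encoding pairwise functions}\label{sec:enc}

We begin with an outline. As in~\cite{korman}, we use expensive walls to force the curve along a corridor, and we exploit the parity of turns around $p$. Our corridor is a spiral. The curve's only freedom is to choose a \emph{lane} at each narrow passage. Slightly displaced disks charge submodular costs for neighboring choices. This gives a planar grid of variables in which a value changes sign when it travels once around the spiral.

To let two values cross, we store both in one lane number, as its high and low digits. This leaves an unwanted term proportional to their product. However, if a value crosses first $c$ and then $-c$, the unwanted terms between the two crossings cancel. We therefore add one coordinate at a time, drawing it over the whole previous construction as a family of lines of alternating sign. Each step multiplies the size by a constant, and the number of lanes stays $n^2$.

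\subsection{Corridors and lanes}

Let $\eta=1/(10n^2)$ and $\delta=\eta/20$. Consider the triangular lattice with edge length $2+\delta$ and one edge direction horizontal. A \emph{corridor} is a sequence of distinct lattice triangles in which consecutive triangles share an edge. These shared edges are the \emph{gates}. All other edges of the triangles are \emph{closed}. We put $p$ and $q$ at the centers of the first and last triangle.

Let $oo'$ be an edge, with unit direction $e$ from $o$. The point $o+(1+\delta\tau)e$ has \emph{depth} $\tau$ from $o$, and hence depth $1-\tau$ from $o'$. On a gate, the point of depth $\frac12+j\eta$, for $j\in\Lambda$, is \emph{lane $j$ as seen from $o$}. Seen from $o'$, it is lane $-j$. Two gates with a common endpoint $o$ are \emph{coupled} if they are consecutive in the corridor, or if they form an angle of $120^\circ$ bisected by a closed edge.

Every disk we use is centered at $o+\delta\sigma$, for a lattice point $o$ and a vector $\sigma$ with $|\sigma|\le2$. Its \emph{reach} along an edge leaving $o$ in direction $e$ is $\langle\sigma,e\rangle$. We need two facts.
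\begin{enumerate}
\item[(i)] The disk misses every line that is perpendicular to the edge at a depth greater than its reach.
\item[(ii)] The disk contains the part of the edge from $o$ up to depth $\langle\sigma,e\rangle-\eta/5$. Indeed, its chord on the line of the edge has half-length at least $\sqrt{1-4\delta^2}\ge1-4\delta^2$, and $4\delta=\eta/5$.
\end{enumerate}

For $s\in\Lambda\setminus\{\max\Lambda\}$, let $\rho(s)=\frac12+(s+\frac34)\eta$. These numbers, like the depths of all lanes, lie between $0.45$ and $0.55$. The collection $\D$ consists of the following disks.
\begin{description}
\item[Walls] For each closed edge and each of its endpoints, the disk with $\sigma=0.6e$. By (ii), the two walls of a closed edge cover it.
\item[Single disks] For each gate, each endpoint $o$ and each $s$, the disk with $\sigma=\rho(s)e$. We say that it \emph{blocks} the lanes $j\le s$ of the gate, as seen from $o$.
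\item[Double disks] For each pair of gates coupled at $o$ and all $s,s'$, the disk with reach $\rho(s)$ along the first gate and $\rho(s')$ along the second. It blocks the lanes $j\le s$ of the first and $j'\le s'$ of the second, as seen from $o$.
\end{description}

Along any gate where it blocks no lane, a disk has reach at most $0.3$. For walls and single disks this follows from $\cos60^\circ=\frac12$. Consider a double disk with reaches $\alpha$ and $\beta$. If its gates form an angle of $60^\circ$, its other four reaches are $\pm(\alpha-\beta)$, $-\alpha$ and $-\beta$. If the angle is $120^\circ$, it has reach $\alpha+\beta$ along the closed edge, and the other three are negative. In both cases $|\sigma|\le2$.

A \emph{lane choice} $z$ selects one lane in each gate. Let $X(z)$ be the set of disks that block a selected lane.

\begin{lemma}\label{lem:geo}
Every set $X(z)$ is a breach. Conversely, every breach that contains no wall contains some $X(z)$.
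\end{lemma}
\begin{proof}
For each gate $oo'$, take the segment joining the centers of its two triangles, and translate it parallel to the gate until it passes through the selected lane. It moves by less than $\delta$. Join its ends back to the centers. Together these pieces form a curve from $p$ to $q$.

The centers are at distance at least $2/\sqrt3$ from all lattice points. The untranslated segment is at least that far from all lattice points other than $o$ and $o'$. Each disk lies within distance $1+2\delta$ of its lattice point. So the curve can meet a disk only on a translated segment, and only if the disk belongs to an endpoint of that gate. By (i), such a disk must block the selected lane.

Conversely, consider a curve that avoids all walls. It avoids all closed edges. It also avoids all vertices of the corridor: each is an endpoint of a closed edge, since otherwise the six triangles around it would form a cycle in the corridor. Hence the curve meets every gate. On each gate, pick a point of the curve and select the nearest lane. Suppose a disk at $o$ blocks the lanes up to $s$, including the selected one. Since $s<\max\Lambda$, the point has depth at most $\frac12+(s+\frac12)\eta=\rho(s)-\eta/4$ from $o$. By (ii), the curve meets the disk.
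\end{proof}

A \emph{corridor energy} is a sum of terms of two kinds: arbitrary functions of the lane in one gate, and submodular functions of the lanes in two coupled gates, as seen from their common endpoint. The next proof uses the standard decomposition of Monge matrices~\cite{rw}.

\begin{lemma}\label{lem:cost}
For every energy $E$ on a corridor with $G$ gates, there are nonnegative integer costs $w$ on $\D$ and a constant $\kappa$ such that $w(X(z))=\kappa+E(z)$ for all $z$, and some $X(z)$ is a cheapest breach. The costs sum to at most $(Gn)^{O(1)}(\|E\|+1)$.
\end{lemma}
\begin{proof}
Write $[\cdot]$ for the indicator of a condition. A submodular term $\varphi(j,j')$ is the sum of a function of $j$, a function of $j'$, and
\[
\sum_{s,s'}w_{ss'}\bigl(1-[j>s][j'>s']\bigr),
\]
where $-w_{ss'}\le0$ is its mixed difference at $(s,s')$. The expression in parentheses is $1$ exactly when the double disk with thresholds $s,s'$ is in $X(z)$. We add $w_{ss'}$ to the cost of that disk.

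Any function of one lane $j$ is a constant plus a nonnegative integer combination of the indicators $[j\le s]$ and $[j>s]$. These are realized by the single disks at the two ends of the gate. Finally, each wall costs one more than all single and double disks together. The claim follows from Lemma~\ref{lem:geo}.
\end{proof}

\subsection{Column systems}

We now pass to a model without geometry. A \emph{system} consists of variables with values in $A$, and a sequence of \emph{columns} $L_1,\dots,L_T$. Each column is a list of distinct variables, read from top to bottom. We require that:
\begin{itemize}
\item each variable occurs in a contiguous range of columns;
\item consecutive columns order their common variables in the same way;
\item $L_1$ and $L_T$ have the same length.
\end{itemize}
The \emph{height} $h$ is the largest length of a column. An assignment is \emph{admissible} if, for every $i$, the $i$-th variable of $L_T$ is the negative of the $i$-th variable of $L_1$.

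Let $\omega(x,x')=\min_{b\in A}\bigl((x-b)^2+(x'-b)^2\bigr)$. This is $0$ if $x=x'$, and at least $1$ otherwise. An \emph{energy} of the system is a sum of terms, each attached to a column and of one of three kinds:
\begin{enumerate}
\item an arbitrary function of one variable;
\item a submodular function of two consecutive variables;
\item a \emph{crossing} of integer strength $K\ge0$ on three consecutive variables $x,c,x'$, namely
\[
K\omega(x,x')-2nKc\,(x+x').
\]
\end{enumerate}

\begin{lemma}\label{lem:spiral}
For every system there is a corridor with $(hT)^{O(1)}$ gates, and a lane choice $z(x)$ for every admissible assignment $x$, with the following properties. Each lane of $z(x)$ depends on at most three variables. For every energy $E$ of the system there is a corridor energy $E^*$ such that $E^*(z(x))=E(x)$, the minimum of $E^*$ is attained at some $z(x)$, and $\|E^*\|\le(hTn)^{O(1)}(\|E\|+1)$.
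\end{lemma}
\begin{proof}
We first obtain a grid of gates, and then draw the system in it.

\emph{The grid.} Group the lattice triangles into parallelograms, which form a sheared square grid. An ordinary rectangular spiral in this grid gives a corridor. We take it large enough that, on one side of its center, it runs eastward through $h+1$ adjacent horizontal strips over a common stretch of $W$ gates. The strips are numbered from top to bottom, and are visited in that order. The value $W=O(hT)$ is determined by the drawing below.

Reflection in a horizontal lattice line maps the gates of one strip to those of the next. So these gates are the cells of an $(h+1)\times W$ grid. Horizontal neighbors are consecutive gates. Vertical neighbors are mirror images, and form an angle of $120^\circ$ bisected by a closed horizontal edge. Thus all neighbors are coupled.

Let $z_g$ be the lane of gate $g$ as seen from its left endpoint, with respect to the direction of travel. The common endpoint of two consecutive gates is on the left of both or on the right of both. Hence submodular terms in $(z_g,z_{g'})$ are allowed for consecutive gates. For vertical neighbors the common endpoint is on opposite sides, so submodular terms in $(z_g,-z_{g'})$ are allowed.

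Give a cell $g$ in row $i$ the value $y=(-1)^iz_g$. Then every submodular function of the values of two neighboring cells is allowed. We put ties $M(z_g-z_{g'})^2$ on all consecutive gates from the last cell of row $i$ to the first cell of row $i+1$. When they hold,
\begin{equation}\label{eq:seam}
y_{i+1,1}=-y_{i,W}.
\end{equation}

\emph{The drawing.} Each column $L_t$ gets a block of $2h+1$ grid columns, in which its $i$-th variable occupies row $i$. The last block ends the grid. Before the first block we put a single grid column, in which the $i$-th variable of $L_1$ occupies row $i+1$.

Between consecutive placements we use $h$ grid columns to move the continuing variables to their new rows, one per grid column. We first move those going up, from top to bottom, and then those going down, from bottom to top. Since their order is preserved, the paths are disjoint. Each variable now occupies a path of cells.

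For $1<i<|L_t|$, the cell in row $i$ and column $2i$ of block $t$ is a \emph{junction}. Its four neighbors are occupied and are not junctions. The \emph{reading} of a junction is the high digit of its value. The reading of any other occupied cell is the element of $A$ nearest to its value. Readings are nondecreasing in the values, so we may put ties of strength $M$ between the readings of successive cells of each variable.

Terms of the first two kinds are applied to the readings in the first grid column of their block. For a crossing on $x,c,x'$, let $y=nc+b$ be the value of the junction of $c$, and take $x$ and $x'$ from the cells above and below it. We use the terms on the left of the identity
\begin{align*}
&-2Kyx-2Kyx'+Kx^2+Kx'^2+2Kb^2\\
&\qquad=K\bigl((x-b)^2+(x'-b)^2\bigr)-2nKc\,(x+x').
\end{align*}
The first two are submodular and the others depend on one cell. Minimizing over $b$ gives exactly the crossing.

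Let $M$ exceed twice the norm of all terms other than these ties. Then all ties hold at a minimum of $E^*$. By~(\ref{eq:seam}), the readings then form an admissible assignment $x$, and $E^*\ge E(x)$.

Conversely, given an admissible $x$, we define $z(x)$ as follows. A junction gets the value $nc+\lfloor(x+x')/2\rfloor$, any other occupied cell gets the value of its variable, and unused cells get $0$. The remaining gates get the lanes dictated by the ties, or $0$ if they have no tie. Then $E^*(z(x))=E(x)$. The bound on the norm is immediate from the construction.
\end{proof}

\subsection{Adding one coordinate at a time}

A system is \emph{$k$-universal} if it has admissible assignments $x(a)$, for $a\in A^k$, with two properties. First, each variable equals a fixed signed coordinate $\pm a_i$, and each $a_i$ is the value of some variable $v_i$. Second, for every pairwise $f$ and every integer $B\ge0$, there is an energy $E$ with $E(x(a))=f(a)$ for all $a$, and $E(x)\ge B$ for every other admissible $x$.

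\begin{lemma}\label{lem:univ}
For every $k\ge1$ there is a $k$-universal system with $h,T\le2^{O(k)}$. The energies can be chosen with $\|E\|\le(2^kn)^{O(k)}(B+\|f\|+1)$.
\end{lemma}
\begin{proof}
For $k=1$, take one variable $v_1$, the columns $(),(v_1),()$, and the energy $f(v_1)$. Now suppose that $L_1,\dots,L_T$ is $k$-universal. By repeating at most three columns, we may assume that $T$ is even and that every variable occurs in a column other than the first and the last.

\emph{The new variables.} Each occurrence of an old variable $v$ in a column $L_t$ becomes a separate variable $v^t$, called a \emph{piece}.

Between columns $t$ and $t+1$ we insert a \emph{line}, as follows. List the variables of $L_t\cup L_{t+1}$ as $u_1,\dots,u_m$, in an order consistent with both columns. Append a placeholder without pieces, if needed, to make $m$ odd. Line $t$ consists of new variables $c^t_1,\dots,c^t_m$. Its \emph{middle column} is the concatenation, for $i=1,\dots,m$, of
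\[
(u_i^{t+1},c_i^t,u_i^t)\ \text{ for odd } i,\qquad (u_i^t,c_i^t,u_i^{t+1})\ \text{ for even } i,
\]
where pieces that do not exist are omitted. Its \emph{left column} is obtained by deleting the pieces of index $t+1$, and its \emph{right column} by deleting the pieces of index $t$. For example, with three continuing variables $\alpha,\beta,\gamma$, and primes marking index $t+1$, the columns are
\[
\begin{array}{lccccccccc}
\text{left:}& &c_1&\alpha&\beta&c_2& & &c_3&\gamma\\
\text{middle:}&\alpha'&c_1&\alpha&\beta&c_2&\beta'&\gamma'&c_3&\gamma\\
\text{right:}&\alpha'&c_1& & &c_2&\beta'&\gamma'&c_3&
\end{array}
\]

Let $L'_t$ be the list of pieces of $L_t$. The new system starts with $L'_1$. For $t=1,\dots,T-1$ it continues with the left, middle and right columns of line $t$, followed by $L'_{t+1}$. We make three additions:
\begin{itemize}
\item $c^1_1$ is put at the top of the first column;
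\item a new variable $c_{\rm top}$ is put at the top of all columns from $L'_2$ on;
\item a new variable $c_{\rm bot}$ is put at the bottom of all columns except the first and the last.
\end{itemize}
The result is a system with at most $4T$ columns and height at most $6h+5$. Admissibility now says that $c_{\rm top}=-c^1_1$, and that the pieces of index $T$ are the negatives of the corresponding pieces of index $1$.

The assignment $x(a_1,\dots,a_{k+1})$ gives each piece the value of its old variable. It gives $a_{k+1}$ to $c_{\rm bot}$ and the odd lines, and $-a_{k+1}$ to $c_{\rm top}$ and the even lines. We set $v_{k+1}=c_{\rm bot}$.

\emph{The new energy.} Write $f=f_0+g$, where $f_0$ does not involve $a_{k+1}$ and
\[
g=g_0(a_{k+1})+\sum_{i\le k}g_i(a_i,a_{k+1}).
\]
Let $E_0$ be an energy of the old system for $f_0$ with threshold $B+\|g\|$, and let $K=B+\|g\|+\|E_0\|$. The energy $E$ has four groups of terms.
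\begin{enumerate}
\item[(a)] Each term of $E_0$ attached to $L_t$ is applied to the pieces in $L'_t$.
\item[(b)] Consider $u_i$ in the middle column of line $t$. If both its pieces exist, we put a crossing of strength $K$ on them and $c^t_i$. If only one piece $x$ exists, we use the submodular term $-2nKc^t_ix$.
\item[(c)] For each $i\le k$, choose a piece $x=v_i^t$ with $1<t<T$. In the middle columns of lines $t-1$ and $t$, it is next to a variable $c$ of an odd line and a variable $\bar c$ of an even line. We use the terms $g_i(x,c)-\mu xc$ and $-\mu x\bar c$, with $\mu=4\|g\|$. Both are submodular.\footnote{This is the familiar way of writing a function as a difference of submodular functions; see~\cite{nb}.} We also add $g_0(c_{\rm bot})$.
\item[(d)] We tie $c^t_i$ to $c^t_{i+1}$. They are consecutive in the right column for odd $i$, and in the left column for even $i$. For even $t$ we tie $c^t_1$ to $c_{\rm top}$ in the left column. For odd $t$ we tie $c^t_m$ to $c_{\rm bot}$ in the right column. The strength of these ties is $B+1$ plus the norm of (a)--(c).
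\end{enumerate}

\emph{Correctness.} Consider an admissible assignment. If a tie in (d) fails, then $E\ge B$. Otherwise, let $\zeta$ be the value of $c_{\rm bot}$. All odd lines have value $\zeta$. Since $c_{\rm top}=-c^1_1$, all even lines have value $-\zeta$.

In (b), a piece $x$ of index $t$ contributes $-2nKx$ times the value of each of the lines $t-1$ and $t$ that exists. For $1<t<T$ the two contributions cancel. The pieces of index $1$ and $T$ meet only lines $1$ and $T-1$, which are both odd. By admissibility their values sum to zero, so their contributions cancel too. Hence (b) equals $K\sum\omega(v^t,v^{t+1})$, summed over all pairs of successive pieces. In (c), the multiples of $\mu$ cancel, and what remains is $g$ evaluated at the chosen pieces and $\zeta$.

If two successive pieces differ, then $E\ge K-\|E_0\|-\|g\|=B$. Otherwise the pieces define an admissible assignment $x$ of the old system, and $E=E_0(x)+g$. If $x=x(a_1,\dots,a_k)$, this is $f(a_1,\dots,a_k,\zeta)$. If $x$ is not of this form, it is at least $B$. So the new system is $(k+1)$-universal.

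Finally, $\|E\|\le(hTn)^{O(1)}(\|E_0\|+B+\|f\|+1)$, and the quantity $B+\|f\|$ does not increase when we pass to $E_0$. The bounds follow by induction.
\end{proof}

\begin{theorem}\label{thm:enc}
For every $k\ge1$ and odd $n\ge3$ there are a collection $\D$ of at most $2^{O(k)}n^4$ unit disks, two points $p,q$, and breaches $X_a$ for $a\in A^k$, with the following properties.
\begin{enumerate}
\item For every pairwise $f$ there are nonnegative integer costs $w$ and a constant $\kappa$ such that $w(X_a)=\kappa+f(a)$ for all $a$, and the cheapest breach has cost $\kappa+\min f$. The costs sum to at most $(2^kn)^{O(k)}(\|f\|+1)$.
\item Whether a given disk is in $X_a$ depends on at most six coordinates of $a$.
\item Every barrier contains two disks such that each $X_a$ contains at least one of them.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:spiral} to the system of Lemma~\ref{lem:univ}, and put $X_a=X(z(x(a)))$. There are $2^{O(k)}$ gates and $O(n^4)$ disks per gate. Neither the disks nor the sets $X_a$ depend on $f$.

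The first property follows from Lemmas~\ref{lem:univ}, \ref{lem:spiral} and~\ref{lem:cost}, with $B=\|f\|$. The second holds because a disk blocks lanes in at most two gates, and each selected lane depends on at most three coordinates.

For the third, let $C$ be a barrier. If every gate had a lane not blocked by $C$, then Lemma~\ref{lem:geo} would give a curve avoiding $C$. So $C$ blocks all lanes of some gate. Each disk blocks a proper initial or final segment of these lanes. Hence two disks of $C$ block all of them, including the selected one.
\end{proof}

\section{Lower bounds}\label{sec:low}

Theorem~\ref{thm:enc} lets the curve choose $k$ elements out of $n$, while the number of disks has an exponent that does not grow with $k$. This is what we need to apply Lemma~\ref{lem:lrs}.

\begin{theorem}\label{thm:sdp}
For every sufficiently large $N$ there are a collection $\D$ of at most $N$ unit disks and two points $p,q$ such that every linear or semidefinite formulation of $P(\D)$ has size $N^{\Omega(\log N)}$.
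\end{theorem}
\begin{proof}
Let $k$ be odd, and take $\D$ from Theorem~\ref{thm:enc}. For $\xi\in\{0,1\}^A$ define
\[
f_\xi(a)=\Bigl(k-2\sum_{i=1}^k\xi_{a_i}\Bigr)^2-1 .
\]
This function is pairwise, and it is nonnegative because $k$ is odd. Theorem~\ref{thm:enc} thus gives an inequality $\langle w_\xi,x\rangle\ge\kappa_\xi$ that is valid for $P(\D)$ and has slack $f_\xi(a)$ at $X_a$.

For strictly increasing tuples $a$, these slacks form the matrix of Lemma~\ref{lem:lrs}. Let $k$ be an odd integer nearest to $\log_2n$. For large $n$, Lemmas~\ref{lem:fact} and~\ref{lem:lrs} show that every formulation has size at least $n^{\gamma k}-1$. The number of disks is $n^{O(1)}$, so we can take $n=N^{\Omega(1)}$.
\end{proof}

In particular, the method that works for open strips cannot be repaired by enlarging the graph or by trying polynomially many graphs.

\begin{corollary}\label{cor:cut}
Let $\D$ be as in Theorem~\ref{thm:sdp}. Suppose that, for all nonnegative costs, the cost of a cheapest breach is the least minimum $s$--$t$ cut value in a fixed family of networks whose capacities are nonnegative linear combinations of the costs. Then the networks have total size $N^{\Omega(\log N)}$.
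\end{corollary}
\begin{proof}
Let $S$ be the total size. Write each cut problem as the usual linear program, with variables in $[0,1]$. Map its feasible set to $\R^{\D}$ by the transpose of the map from costs to capacities. The convex hull $Q$ of these images has a linear formulation of size $O(S)$~\cite{b}.

The polytopes $Q$ and $P(\D)$ have the same minimum for all nonnegative costs, so $Q+\R_{\ge0}^{\D}=P(\D)+\R_{\ge0}^{\D}$. Since supersets of breaches are breaches, intersecting this set with the unit cube gives $P(\D)$. Thus $P(\D)$ has a linear formulation of size $O(S+N)$.
\end{proof}

\subsection{Extension to unweighted disks}

A set is a breach exactly when it meets every barrier. So the resilience is the minimum of $\sum_Dx_D$ over $x\in\{0,1\}^{\D}$, subject to
\[
g_C(x)=\sum_{D\in C}x_D-1\ge0\qquad\text{for every barrier } C.
\]
Level $r$ of the Lasserre hierarchy~\cite{las} relaxes this program. It minimizes $\mathcal L(\sum_Dx_D)$ over the linear functionals $\mathcal L$ on functions of degree at most $2r+2$ on $\{0,1\}^{\D}$ that satisfy
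\[
\mathcal L(1)=1,\qquad \mathcal L(s^2)\ge0\ \ (\deg s\le r+1),\qquad \mathcal L(s^2g_C)\ge0\ \ (\deg s\le r).
\]

\begin{theorem}\label{thm:las}
For every $r\ge1$ there is an unweighted instance with at most $2^{O(r^2)}$ unit disks on which level $r$ of the Lasserre hierarchy underestimates the resilience by at least $1$. Hence $\Omega(\sqrt{\log N})$ levels are needed for $N$ unit disks.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:enc} with $n=3$, $k=12r+25$ and
\[
f(a)=k+2\sum_{i<j}a_ia_j=\Bigl(\sum_ia_i\Bigr)^2+|\{i:a_i=0\}|.
\]
Since $k$ is odd, $\min f=1$. Replace each disk $D$ by $w(D)$ copies. This gives at most $2^{O(k^2)}$ disks, and the resilience is $\kappa+1$.

For $a\in\{-1,1\}^k$, let $\chi(a)$ be the characteristic vector of all copies of the disks in $X_a$. Each of its entries depends on at most six coordinates. So substituting $\chi(a)$ for $x$ multiplies degrees by at most six, and we can define $\mathcal L(s)=\mathcal L_0(s\circ\chi)$ with $\mathcal L_0$ from Lemma~\ref{lem:gl}. As $(k-1)/2=6r+12$, the first two conditions on $\mathcal L$ hold.

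Let $C$ be a barrier, and let $D,D'\in C$ be two disks as in the third property of Theorem~\ref{thm:enc}. Then
\[
g_C\circ\chi=(\chi_D+\chi_{D'}-1)+\sum_{D''\in C\setminus\{D,D'\}}\chi_{D''}.
\]
Each summand has degree at most $12$ and takes values in $\{0,1\}$, so it equals its own square. Thus, for $\deg s\le r$, the function $(s^2g_C)\circ\chi$ is a sum of squares of functions of degree at most $6r+12$. This gives the third condition. Finally,
\[
\mathcal L\Bigl(\sum_Dx_D\Bigr)=\mathcal L_0\Bigl(\kappa+\bigl(\textstyle\sum_ia_i\bigr)^2\Bigr)=\kappa .
\]
\end{proof}

The geometric estimates behind Lemma~\ref{lem:geo} all hold with room to spare. So the copies in this proof can be perturbed into distinct disks in general position.

Note that our construction grows by a constant factor with each coordinate. With $N$ disks it therefore encodes only $O(\log^2N)$ bits, which is why it does not give NP-hardness.

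\end{document}
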